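# The exact growth in the degree of staggered discontinuous Galerkin wave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appelö, Zhang, Hagstrom and Li proved that the norm of their staggered DG wave operator grows at most linearly in the degree $q$. Their proof covers one dimension, uniform periodic grids and constant wave speed. We treat pairs of convex polytopal meshes in any dimension, with Lipschitz wave speed. The growth is linear if and only if the meshes are transversal, and we then compute the limit of the norm divided by $q$. Otherwise the growth is at least $q^{3/2-o(1)}$, and this exponent is attained. On Cartesian grids we prove an explicit bound with the optimal leading constant $4\sqrt{d/3}$. We also construct the stability-enhanced Taylor methods conjectured by the same authors.

## 1. Previous results and what is new

The norm of a standard DG wave operator of degree $q$ grows like $q^2/h$. Warburton and Hagstrom [2] reduced this growth by filtering on a second mesh. Reyna and Li [3] proved a linear bound for the central DG method for advection.

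Building on these works, Appelö, Zhang, Hagstrom and Li [1, Theorem 2] proved for their staggered energy-based method that

$$
\|L\|\le \frac ch\Big[\tfrac{8\sqrt3+4}{3}(q_u+q_v-1)+\tfrac{128}{\sqrt3\pi}\sqrt{q_u(q_v+1)}\Big]+\frac4h\max\{\beta c^2q_u^2,\tau(q_v+1)^2\}.\tag{1}
$$

Here $q_u,q_v$ are the degrees and $\beta,\tau\ge0$ are upwinding parameters. The grid is one-dimensional, uniform and periodic, and $c$ is constant. For $\beta=\tau=0$ and $q_u=q_v=q$, the bound is about $35.4\,cq/h$.

I know of no later improvement of (1). Higher dimensions, nonuniform grids, variable coefficients and boundaries are left without proof in [1]. The recent multidimensional analysis of central DG methods in [4] uses bounds $C/h$ that do not track the degree.

This paper proves the following.

* **Theorem 1** characterizes the mesh pairs with linear growth and gives the exact asymptotic constant.
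* **Theorem 2** gives a linear bound that is uniform under mesh refinement, for unstructured meshes and variable wave speed.
* **Theorem 3** improves (1) for all degrees and parameters. It replaces $35.4$ by the optimal constant $4/\sqrt3\approx2.31$.
* **Theorem 4** confirms the conjecture in [1, §4] that stability-enhanced schemes can be built from Taylor methods. It gives order-independent CFL numbers also for dissipative fluxes, whereas [1, Theorem 3] requires central fluxes.

**Borrowed ideas.** Moving the derivative onto the locally smooth factor comes from [1–3]. The sets $E_K(x)$ below come from Sarantopoulos's inscribed-ellipse method [5], which computes the Baran metric [6]. Reduction of polytopes to simplices appears in [7], and a local Paley–Wiener description of polynomial spaces appears in [8]. I prove the versions needed here, including at boundary points of cells. Theorem 4 uses a filter in the spirit of Sun and Shu [9] and the numerical-range argument of Tadmor [10].

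## 2. Setting and results

### The method

Let $\Omega=\mathbb R^d/\Gamma$ be a flat torus and let $c>0$ be Lipschitz on $\Omega$. A *mesh* is a periodic, locally finite, face-to-face tiling by compact convex polytopes. The displacement $u$ lives on a mesh $\mathcal K$ and the velocity $v$ on a mesh $\mathcal K'$. Let $\Sigma,\Sigma'$ be the unions of their facets. We always assume that the meshes are *staggered*: $\Sigma\cap\Sigma'$ has $(d-1)$-dimensional measure zero.

Each cell $K$ carries spaces $\mathcal P_n(K)$ of one of two types.

* **Type P:** polynomials of total degree at most $n$.
* **Type Q:** $K=\{o+\sum s_ia_i:0\le s_i\le1\}$ is a parallelepiped, and the degree in each $s_i$ is at most $n$.

The degrees of $u$ and $v$ are $q_u\ge1$ and $q_v\ge0$, and $q=\max(q_u,q_v)$. Derivatives are taken cell by cell. Unmarked norms of functions are $L^2$ norms.

For a vector field $w$ that is cellwise Lipschitz on $\mathcal K$, and a function $v$ that is cellwise Lipschitz on $\mathcal K'$, put

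$$
b(w,v)=\sum_{K'}\Big(\int_{K'}w\cdot\nabla v-\int_{\partial K'}(w\cdot\mathbf n)v\Big)
=\sum_K\Big(-\int_K(\operatorname{div}w)v+\int_{\partial K}(w\cdot\mathbf n)v\Big).\tag{2}
$$

The two expressions agree by the divergence theorem on each $K\cap K'$. We also use (2) on $\mathbb R^d$ when $w$ has compact support.

The method of [1] for $u_{tt}=\operatorname{div}(c^2\nabla u)$ is

$$
\begin{aligned}
(c^2\nabla u_t,\nabla\phi)&=b(c^2\nabla\phi,v)-\beta\int_\Sigma[\![c^2\nabla u]\!]\,[\![c^2\nabla\phi]\!],\\
(v_t,\psi)&=-b(c^2\nabla u,\psi)-\tau\int_{\Sigma'}[\![v]\!]\cdot[\![\psi]\!]
\end{aligned}
$$

for all test functions $\phi,\psi$, where $[\![\cdot]\!]$ is the usual normal jump. The cell means of $u$ are recovered separately, so, as in [1], we work modulo cellwise constants in $u$.

In the energy norm $(\|c\nabla u\|^2+\|v\|^2)^{1/2}$, the spatial operator is $L=S-D$. The operator $S$ is skew-adjoint, and $D\ge0$ contains the terms in $\beta$ and $\tau$. Thus

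$$
\|S\|=\sup_{u,v}\frac{|b(c^2\nabla u,v)|}{\|c\nabla u\|\,\|v\|},\qquad \|S\|\le\|L\|\le\|S\|+\|D\|.\tag{3}
$$

Allowing complex $u,v$ does not change the supremum. For central fluxes ($\beta=\tau=0$), $\|S\|$ is the spectral radius of $L$.

### Transversality

Let $T(x)$ be the direction space of the smallest face of $\mathcal K$ containing $x$, where cells count as faces. Define $T'(x)$ in the same way for $\mathcal K'$. The meshes are **transversal** if

$$T(x)+T'(x)=\mathbb R^d\quad\text{for every }x.$$

Equivalently, no $k$-face of one mesh meets an $l$-face of the other with $k+l<d$. Such a meeting clearly violates transversality. Conversely, suppose transversality fails at $x$, with smallest faces $F,F'$. At an extreme point $y$ of $F\cap F'$ we have $T(y)\cap T'(y)=\{0\}$ and $T(y)+T'(y)\ne\mathbb R^d$, which gives such a meeting.

In particular, every mesh is transversal to almost every translate of itself, because the bad translations lie in countably many sets $F-F'$ of dimension less than $d$.

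### The constant

Write $K=\{\ell_j\ge0,\ 1\le j\le J\}$, with one affine function $\ell_j$ for each facet. For $x\in K$ define

$$
\begin{aligned}
E_K(x)&=\{e:\ \exists z\in K\ \ \forall j\ \ (\nabla\ell_j\cdot e)^2\le\ell_j(x)\ell_j(z)\}&&\text{(type P)},\\
E_K(x)&=\textstyle\bigcup_i\{ta_i:\ t^2\le s_i(x)(1-s_i(x))\}&&\text{(type Q)}.
\end{aligned}
$$

The two definitions agree for an interval. Put $H_K(x,\xi)=\max_{e\in E_K(x)}|\xi\cdot e|$. The graph of $E_K$ is compact, so $H_K$ is upper semicontinuous. Define

$$
\Lambda=\sup\{c(x)|\xi|:\ K\in\mathcal K,\ K'\in\mathcal K',\ x\in K\cap K',\ H_K(x,\xi)\le1,\ H_{K'}(x,\xi)\le1\}.\tag{4}
$$

### Results

**Theorem 1.** Fix the meshes and $c$, and let $q\to\infty$ with $q_u/q_v\to1$.

* (a) If the meshes are transversal, then $0<\Lambda<\infty$ and $\|S\|/q\to\Lambda$.
* (b) If they are not transversal, then $\|S\|\ge q^{3/2-o(1)}$.
* (c) If $d=2$ and they are not transversal, then $\|S\|=q^{2+o(1)}$ when they share a vertex, and $\|S\|=q^{3/2+o(1)}$ when they do not.

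By (3), no choice of $\beta,\tau$ restores linear growth in case (b). The exponent $3/2$ occurs, for example, for the unit square grid paired with the grid cut out by the lines $x_1\pm x_2\in\mathbb Z+\frac13$.

Call the meshes **$(\rho,\sigma)$-transversal** if the following holds for each open ball $B$ of radius $\rho$. Every unit vector is a sum $e+e'$ with $|e|,|e'|\le1/\sigma$, where $e$ is parallel to all facets of $\mathcal K$ meeting $B$ and $e'$ is parallel to all facets of $\mathcal K'$ meeting $B$.

By compactness, transversal meshes have this property for some $\sigma>0$ and all small $\rho$. Scaling both meshes by $h$ replaces $(\rho,\sigma)$ by $(h\rho,\sigma)$. Two nonuniform tensor grids are $(\delta/2,1)$-transversal if, in each coordinate, the nodes of one are at least $\delta$ from the nodes of the other.

**Theorem 2.** Suppose the meshes are $(\rho,\sigma)$-transversal and $\rho\operatorname{Lip}(c)\le c_{\min}$. Let $r$ be the smallest inradius of a cell. Then, for all degrees,

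$$
\|S\|\le C_d\frac{c_{\max}\,q}{\sigma\rho},\qquad 
\|D\|\le C_d\max\Big\{\frac{\beta c_{\max}^4}{c_{\min}^2},\tau\Big\}\frac{q^2}{r},
$$

where $C_d$ depends only on $d$. In particular, $\|L\|=O(q)$ when $\beta,\tau=O(1/q)$.

**Theorem 3.** Let $\mathcal K$ be the Cartesian grid of width $h$ and $\mathcal K'$ its translate by $(h/2,\dots,h/2)$. Let all cells have type Q, let $c$ be constant, and put $n=\max(q_u-1,q_v)$. Then

$$
\|L\|\le\frac{c\sqrt d}{h}\Big[\frac4{\sqrt3}\sqrt{n(n+5)}+\frac{10}3\Big]+\frac2h\max\{\beta c^2q_u(q_u+1),\ d\tau(q_v+1)(q_v+2)\}.
$$

Moreover $\Lambda=4\sqrt{d/3}\;c/h$, so the leading constant is optimal.

The bracket is at most $2.31n+9.11$, and $n\le q_u+q_v-1$. Hence for $d=1$ this bound is strictly smaller than (1) for all $q_u,q_v,\beta,\tau$.

**Theorem 4.** For a positive multiple $m$ of $4$, let

$$R_m(z)=\Big(1-\frac16\Big(\frac{3z}m\Big)^m\Big)\sum_{k=0}^{m-1}\frac{z^k}{k!}.$$

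This stability polynomial has order $m-1$ and degree $2m-1$. It satisfies $|R_m(z)|\le1$ whenever $\operatorname{Re}z\le0$ and $|z|\le m/3$. If $\Delta t\|L\|\le m/3$, then

$$\|R_m(\Delta tL)^N\|\le1+\sqrt2\qquad\text{for all }N\ge0.$$

For central fluxes the bound is $1$.

Taking $m$ proportional to $q$ therefore gives an order-independent CFL number under Theorem 2 whenever $\beta,\tau=O(1/q)$. In Theorem 3 with central fluxes and $m\ge q+4$, it suffices that $c\Delta t/h\le1/(4\sqrt{3d})$.

**Walls.** The upper bounds carry over to the image closure suggested in [1, §3]. Consider a box whose walls lie on facets of $\mathcal K$, with a homogeneous Dirichlet or Neumann condition on each wall. Suppose both meshes and $c$ are invariant under reflection in the walls. On the torus with four times the side lengths, $L$ commutes with these reflections. It therefore preserves the functions that are odd across Dirichlet walls and even across Neumann walls, and restricting to them does not increase its norm. General boundaries and curved cells are not treated here.

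## 3. Standard tools and proof of Theorem 2

For a polynomial $p$ of degree at most $n$ and $\alpha\ge0$, expansion in the Jacobi polynomials $P_k^{(\alpha,\alpha)}$ gives

$$\int_{-1}^1(1-s^2)^{\alpha+1}|p'|^2\le n(n+2\alpha+1)\int_{-1}^1(1-s^2)^\alpha|p|^2.\tag{5}$$

On a fixed convex polytope $K$ we use three classical inequalities for total degree $n\ge1$.

* **Markov:** $\|\nabla p\|\le Cn^2\|p\|$, in both $L^2(K)$ and $L^\infty(K)$.
* **Nikolskii:** $\|p\|_{L^\infty(K)}\le Cn^d\|p\|_{L^2(K)}$.
* **Trace:** $\|p\|_{L^2(\partial K)}^2\le(n+1)(n+d)r_K^{-1}\|p\|_{L^2(K)}^2$, where $r_K$ is the inradius.

The last is the simplex inequality of [11], applied to the cones from an incentre over a triangulation of $\partial K$. Since our polynomials have total degree at most $dq$, it gives the bound on $\|D\|$ in Theorem 2.

To bound $\|S\|$, let $B$ be an open ball and let $f$ be a cellwise Lipschitz function on $\mathcal K$ that vanishes outside $B$. Suppose $e$ and $e'$ are parallel to all facets meeting $B$ of $\mathcal K$ and $\mathcal K'$, respectively. The boundary terms in the appropriate form of (2) vanish, so

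$$b(fe,v)=-\int(\partial_ef)\,v,\qquad b(fe',v)=\int f\,\partial_{e'}v.\tag{6}$$

Let $B=B(y,\rho)$ and $\omega_y(x)=(1-|x-y|^2/\rho^2)_+$. Almost every chord of $B$ parallel to $e$ lies in a single cell of $\mathcal K$. Apply (5) with $\alpha=0$ on each chord. For $p$ cellwise of total degree at most $n$ on $\mathcal K$, this gives

$$\int_B\omega_y|\partial_ep|^2\le |e|^2\,\frac{n(n+1)}{\rho^2}\int_B|p|^2.\tag{7}$$

The same holds for $e'$ and $\mathcal K'$.

Put $g=\nabla u$ and let $\mu$ be Lipschitz. Split each coordinate vector as $e+e'$. Then (6), (7) and the bounds $\omega_y\le1$, $|\nabla\omega_y|\le2/\rho$ give

$$|b(\omega_y\mu g,v)|\le\frac{C_d}{\sigma}\Big(\frac q\rho\sup_B|\mu|+\operatorname{Lip}_B\mu\Big)\|g\|_{L^2(B)}\|v\|_{L^2(B)}.\tag{8}$$

Take $\mu=c^2$. The hypothesis on $c$ gives $\sup_Bc\le3\inf_Bc$ and $\operatorname{Lip}_B(c^2)\le2\rho^{-1}\sup_Bc^2$. So the right side of (8) is at most

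$$C_d\frac{c_{\max}q}{\sigma\rho}\|cg\|_{L^2(B)}\|v\|_{L^2(B)}.$$

Integrate over $y\in\Omega$, using

$$\int_\Omega b(\omega_yw,v)\,dy=\frac{2|B|}{d+2}\,b(w,v),\qquad \int_\Omega\|f\|^2_{L^2(B(y,\rho))}\,dy=|B|\,\|f\|^2.$$

Cauchy–Schwarz completes the proof of Theorem 2. ∎

For fixed transversal meshes and any periodic Lipschitz $\mu$, the same integration gives

$$|b(\mu g,v)|\le C\big(q\|\mu\|_\infty+\operatorname{Lip}\mu\big)\|g\|\,\|v\|.\tag{9}$$

## 4. The lower bounds in Theorem 1

In Sections 4–6, constants may depend on the meshes, on $c$ and on fixed cutoffs, but not on $q$. The notation $O(q^{-\infty})$ means $O(q^{-N})$ for every $N$.

Say that a uniformly bounded family $f_q$ is *resolved on $K$ by degree $n(q)$* if its $L^\infty(K)$ distance from $\mathcal P_{n(q)}(K)$ is $O(q^{-\infty})$. A product of resolved families is resolved by the sum of the degrees. Jackson's theorem, $\operatorname{dist}(f,\mathcal P_n)\le C_kn^{-k}\|f\|_{C^k}$, gives the following criterion.

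> **(J)** If $\eta>0$ and $\|f_q\|_{C^k}\le C_kq^{(1-\eta)k}$ for all $k$, then $f_q$ is resolved by total degree $\varepsilon q$, for every $\varepsilon>0$.

**Lemma 1.** Let $f_q\in C_c^\infty(\operatorname{int}(K\cap K'))$ be resolved on $K$ by degree $q_u$ and on $K'$ by degree $q_v$. Suppose that $\|f_q\|_{C^2}$ and $1/\|f_q\|$ grow at most polynomially. Then

$$\|S\|\ge(1-o(1))\,\|c\nabla f_q\|/\|f_q\|.$$

*Proof.* By Markov's inequality, the approximation errors have polynomially bounded $C^2$ norms. By interpolation, they are $O(q^{-\infty})$ in $C^1$.

Let $u$ be the approximant on $K$ and $v$ the conjugate of the approximant on $K'$, each extended by zero. The first form of (2) gives

$$b(c^2\nabla u,v)=b(c^2\nabla f_q,\bar f_q)+O(q^{-\infty})=\|c\nabla f_q\|^2+O(q^{-\infty}).$$

By Poincaré's inequality, $1/\|\nabla f_q\|$ also grows at most polynomially. The claim follows from (3). ∎

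**Lemma 2.** Let $x_0\in\operatorname{int}K$ and $H_K(x_0,\xi)<1$. There are a ball $B$ about $x_0$ and $\varepsilon>0$ such that, for every $\theta\in C_c^\infty(B)$, the family $\theta\,\mathrm e^{iq\xi\cdot x}$ is resolved on $K$ by degree $(1-\varepsilon)q$.

*Proof.* Type Q follows from the case of an interval, applied in each coordinate, together with (J). So let $K$ have type P. We may assume $\xi\ne0$, so that $H:=H_K(x_0,\xi)>0$.

*Step 1: reduction to a simplex.* The number $H$ is the maximum of $\xi\cdot e$ over $(e,z)\in\mathbb R^{2d}$ under the convex constraints

$$(\nabla\ell_j\cdot e)^2/\ell_j(x_0)\le\ell_j(z).$$

The point $(0,x_0)$ is strictly feasible. Hence at a maximizer there are multipliers $\mu_j\ge0$ with

$$\xi=2\sum_j\mu_j\frac{\nabla\ell_j\cdot e}{\ell_j(x_0)}\nabla\ell_j,\qquad\sum_j\mu_j\nabla\ell_j=0,\qquad\mu_j\frac{(\nabla\ell_j\cdot e)^2}{\ell_j(x_0)}=\mu_j\ell_j(z).$$

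It follows that $\sum\mu_j\ell_j$ is the constant $H/2$. Put $\lambda_j=2\mu_j\ell_j/H$ and $\alpha_j=H(\nabla\ell_j\cdot e)/\ell_j(x_0)$. Then $\lambda_j\ge0$ on $K$, and

$$\sum\lambda_j\equiv1,\qquad\sum\alpha_j\lambda_j(x)=\xi\cdot x+\text{const},\qquad\sum\alpha_j^2\lambda_j(x_0)=H^2.$$

*Step 2: approximation on a sphere.* Fix $H<\kappa<\kappa'<1$. Take a smooth $\zeta$ that equals $1$ near $H^2$ and vanishes on $[\kappa^2,\infty)$. On the unit sphere of $\mathbb R^J$ put

$$\Phi(y)=\sum\alpha_jy_j^2,\qquad a_0(y)=\zeta\Big(\sum\alpha_j^2y_j^2\Big).$$

On $\operatorname{supp}a_0$ we have $|\nabla\Phi|\le2\kappa$.

Let $Y$ be an $L^2$-normalized spherical harmonic of degree $k\ge2\kappa'q$. Then $-\Delta Y=\nu Y$ with $\nu\ge k^2$. On $\operatorname{supp}a_0$,

$$\nu-q^2|\nabla\Phi|^2\ge\big(1-(\kappa/\kappa')^2\big)k^2.$$

For smooth $a$ supported in $\operatorname{supp}a_0$, put $A=a/(\nu-q^2|\nabla\Phi|^2)$. Then

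$$(\Delta+\nu)(A\mathrm e^{iq\Phi})=(a+\mathcal Ra)\,\mathrm e^{iq\Phi},\qquad\mathcal Ra=\Delta A+iq(2\nabla\Phi\cdot\nabla A+A\Delta\Phi).$$

The operator $\mathcal R$ does not enlarge supports, and $\|\mathcal Ra\|_{C^l}\le C_lk^{-1}\|a\|_{C^{l+2}}$. Pairing with $Y$ gives $\int a\,\mathrm e^{iq\Phi}Y=-\int(\mathcal Ra)\mathrm e^{iq\Phi}Y$. By iteration, $\int a_0\mathrm e^{iq\Phi}Y=O(k^{-\infty})$, uniformly in $q$ and $Y$.

Normalized harmonics have polynomially bounded sup norms. So truncating the harmonic expansion of $a_0\mathrm e^{iq\Phi}$ at degree $2\kappa'q$ gives a uniform error $O(q^{-\infty})$.

*Step 3: return to $K$.* The truncation is even in each $y_j$. It is therefore a polynomial of degree at most $\kappa'q$ in the $y_j^2$. Substituting $y_j^2=\lambda_j(x)$ shows that $\zeta(\sum\alpha_j^2\lambda_j(x))\,\mathrm e^{iq\xi\cdot x}$ is resolved by degree $\kappa'q$. Choose $B$ where the cutoff equals $1$, multiply by $\theta$, and use (J). ∎

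**Lower bound in (a).** Let $(K,K',x,\xi)$ be admissible in (4), and let $0<s<1$. The interiors of $K$ and $K'$ meet. Otherwise a separating hyperplane through $x$ would be parallel to $T(x)+T'(x)=\mathbb R^d$.

By convexity and upper semicontinuity, there are points $x_0\in\operatorname{int}(K\cap K')$ arbitrarily near $x$ with $H_K(x_0,s\xi)<1$ and $H_{K'}(x_0,s\xi)<1$. Apply Lemmas 2 and 1 to $\theta\,\mathrm e^{iqs\xi\cdot x}$, with a real $\theta\neq0$ supported near $x_0$. This gives

$$\liminf\|S\|/q\ge s|\xi|\min_{\operatorname{supp}\theta}c.$$

Hence $\liminf\|S\|/q\ge\Lambda$. Clearly $\Lambda>0$, and Theorem 2 now shows that $\Lambda<\infty$.

**Proof of (b).** Translate so that transversality fails at $0$. Take a unit vector $\nu$ orthogonal to $T(0)+T'(0)$. Choose cells $K,K'$ containing $0$ whose interiors meet, and a real $0\ne\theta\in C_c^\infty(\operatorname{int}(K\cap K'))$. For $0<\eta<1$ put

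$$t=q^{-1+\eta},\qquad k=q^{3/2-\eta},\qquad f_q(x)=\theta(x/t)\,\mathrm e^{ik\nu\cdot x}.$$

By convexity, $f_q$ is supported in $\operatorname{int}(K\cap K')$.

Since $\nu\perp T(0)$, we can write $\nu\cdot x=\sum\alpha_j\ell_j(x)$, using only the facets of $K$ through $0$. On $\operatorname{supp}f_q$, the corresponding ratios $\ell_j/t$ stay in a fixed compact subset of $(0,\infty)$. Take $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on that set. Then

$$f_q=\theta(x/t)\prod_j\zeta(\ell_j/t)\,\mathrm e^{ik\alpha_j\ell_j}.$$

The first factor satisfies (J). Since $kt\ge1$, the even function $s\mapsto\zeta(s^2/t)\mathrm e^{ik\alpha_js^2}$ has $l$-th derivative

$$O\big((k\sqrt t)^l\big)=O\big(q^{(1-\eta/2)l}\big).$$

By (J) on a symmetric interval, it is resolved by even polynomials of degree $\varepsilon q$. These are polynomials in $s^2=\ell_j$.

Taking $\varepsilon$ small shows that $f_q$ is resolved on $K$ by degree $q/2$. The same argument applies to $K'$. Since $\|\nabla f_q\|\ge k\|f_q\|$, Lemma 1 gives $\|S\|\ge(c_{\min}-o(1))\,q^{3/2-\eta}$. ∎

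## 5. The upper bound in Theorem 1(a)

We use the unitary Fourier transform. In the next lemma, $x_0$ may lie on $\partial K$.

**Lemma 3.** Let $x_0\in K$, $0<s<1$ and $0\ne e\in sE_K(x_0)$. There is a ball $B$ about $x_0$ such that, for every $\theta\in C_c^\infty(B)$ and $\delta>0$,

$$\int_{|\xi\cdot e|\ge(1+\delta)q}|\xi\cdot e|^2\,\big|\widehat{\theta p1_K}(\xi)\big|^2\,d\xi\le C\|p\|_{L^2(K)}^2\qquad(p\in\mathcal P_q(K)),$$

with $C$ independent of $p$ and $q$.

*Proof.* Put $M=\|p\|_{L^\infty(K)}$. We first show that

$$|p(x+ite)|\le M\mathrm e^{q|t|}\tag{10}$$

for $x\in K$ near $x_0$ and small real $t$, on neighbourhoods independent of $p$ and $q$. For type Q this follows from the interval case on each line parallel to $e$. So let $K$ have type P.

Let $z$ correspond to $e/s$ in the definition of $E_K(x_0)$. Put

$$a=s(z-x_0)/2,\qquad\gamma(\varphi)=a(1-\cos\varphi)+e\sin\varphi.$$

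For real $\varphi$,

$$\ell_j(x_0+\gamma/s)=\ell_j(x_0)\cos^2\tfrac\varphi2+\ell_j(z)\sin^2\tfrac\varphi2+2(\nabla\ell_j\cdot e/s)\sin\tfrac\varphi2\cos\tfrac\varphi2\ge0.$$

Hence $\ell_j(y+\gamma)\ge\ell_j(y)-s\ell_j(x_0)\ge0$ for all $y\in K$ near $x_0$. Thus $p(y+\gamma(\varphi))$ is a trigonometric polynomial of degree at most $q$, bounded by $M$. By the maximum principle, its modulus at $\varphi=i\eta$ is at most $M\mathrm e^{q|\eta|}$.

Choose $\sinh\eta=t$ and $y=x+a(\cosh\eta-1)$. This $y$ is near $x_0$. It lies in $K$, because $\nabla\ell_j\cdot a\ge0$ whenever $\ell_j(x_0)=0$. Since $y+\gamma(i\eta)=x+ite$ and $|\eta|\le|t|$, we obtain (10).

The vector $e$ is parallel to every facet of $K$ through $x_0$. So, for small $B$, the set $K\cap B$ is a union of chords parallel to $e$. On the chord through $x$, put $\vartheta(r)=\theta(x+re)$ and

$$\Theta(r+it)=\chi(t)\sum_{j=0}^N\vartheta^{(j)}(r)\frac{(it)^j}{j!},$$

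where the smooth cutoff $\chi$ has small support and equals $1$ near $0$. Then $|\bar\partial\Theta|\le C|t|^N$, uniformly over the chords.

Let $|\lambda|\ge(1+\delta)q$. Apply Stokes' theorem on the half-plane $\lambda t<0$ and use (10):

$$\Big|\int\vartheta(r)\,p(x+re)\,\mathrm e^{-i\lambda r}dr\Big|\le CM\int_0^\infty t^N\mathrm e^{-(|\lambda|-q)t}dt\le CM|\lambda|^{-N-1}.$$

By Plancherel's theorem in the variables orthogonal to $e$, the integral in the lemma is at most $CM^2q^{1-2N}$. Take $N=d+1$ and use Nikolskii's inequality. ∎

**Local estimate.** Fix $\varepsilon>0$ and a point $x_0$, and put $R=(1+\varepsilon)\Lambda/c(x_0)$. Let $K,K'$ be any cells containing $x_0$. By (4) and homogeneity,

$$\max\{H_K(x_0,\xi),H_{K'}(x_0,\xi)\}\ge(1+\varepsilon)|\xi|/R.$$

By compactness of the sphere, there are $s<1$, $\delta>0$ and a finite set $\mathcal E\subset sE_K(x_0)\cup sE_{K'}(x_0)$ of nonzero vectors such that

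$$\max_{e\in\mathcal E}|\xi\cdot e|\ge(1+\delta)|\xi|/R\qquad\text{for all }\xi.\tag{11}$$

Choose a ball $B$ about $x_0$ that meets only facets through $x_0$. Take it small enough for Lemma 3 to hold for all these pairs of cells and all these vectors. Let $\theta\in C_c^\infty(B)$ and $g=\nabla u$. The components of $g$ lie in $\mathcal P_q(K)$ on each cell.

By transversality, $\mathbb R^d$ has a basis contained in $T(x_0)\cup T'(x_0)$. Expand $g$ in this basis and apply (6) to $b(\theta g,\theta v)$. Each resulting derivative is tangent to the jump set of the function being differentiated, so it equals the distributional derivative. Plancherel's theorem therefore gives

$$b(\theta g,\theta v)=\int i\xi\cdot\widehat{\theta g}(-\xi)\;\widehat{\theta v}(\xi)\,d\xi.$$

The region $|\xi|\le Rq$ contributes at most $Rq\|\theta g\|\|\theta v\|$.

On its complement, expand $\theta g=\sum\theta g1_K$ and $\theta v=\sum\theta v1_{K'}$. For each pair $K,K'$, (11) covers the complement by finitely many sets, one for each $e\in\mathcal E$, on which

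$$|\xi\cdot e|\ge(1+\delta)q\quad\text{and}\quad|\xi|\le R|\xi\cdot e|.$$

On each such set, use Cauchy–Schwarz, and apply Lemma 3 to the factor from the cell that supplied $e$. We obtain

$$|b(\theta g,\theta v)|\le\frac{(1+\varepsilon)\Lambda q}{c(x_0)}\|\theta g\|\,\|\theta v\|+C_\theta\|g\|\,\|v\|.\tag{12}$$

**Gluing.** Cover $\Omega$ by finitely many such balls $B_\alpha$, with centres $x_\alpha$, so small that $|c^2-c(x_\alpha)^2|\le\varepsilon$ on $B_\alpha$. Take real $\theta_\alpha\in C_c^\infty(B_\alpha)$ with $\sum\theta_\alpha^2=1$. Put $\mu=\sum c(x_\alpha)^2\theta_\alpha^2$, so that $|c^2-\mu|\le\varepsilon$.

From (2),

$$b(\theta_\alpha^2g,v)=b(\theta_\alpha g,\theta_\alpha v)-\int\theta_\alpha(\nabla\theta_\alpha\cdot g)\,v.$$

Apply (12) to each term of $b(\mu g,v)$ and sum by Cauchy–Schwarz. Apply (9) to $b((c^2-\mu)g,v)$. The result is

$$|b(c^2g,v)|\le(1+\varepsilon)\Lambda q\,\|\sqrt\mu\,g\|\,\|v\|+(C\varepsilon q+C_\varepsilon)\|g\|\,\|v\|,$$

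with $C$ independent of $\varepsilon$. Letting $q\to\infty$ and then $\varepsilon\to0$ gives $\limsup\|S\|/q\le\Lambda$. This proves Theorem 1(a). ∎

## 6. Proof of Theorem 1(c)

In the plane, edges of staggered meshes cannot overlap. So transversality fails exactly at the vertices of one mesh that lie on a closed edge of the other.

**A common vertex.** The bound $\|S\|\le Cq^2$ follows from (2) by the Markov and trace inequalities on the polygons $K\cap K'$.

For the lower bound, put the vertex at $0$ and choose $K,K',\theta$ as in the proof of (b). Let $f_q=\theta(x/t)$ with $t=q^{-2+2\eta}$. The two edge functions $\ell_1,\ell_2$ of $K$ at $0$ are linear coordinates.

After the substitution $\ell_j=s_j^2$, the function $f_q$ is even in each $s_j$. Its derivatives of order $l$ are $O(t^{-l/2})=O(q^{(1-\eta)l})$. By (J), $f_q$ is resolved on $K$ by degree $q/2$, and likewise on $K'$. Lemma 1 gives $\|S\|\ge C^{-1}q^{2-2\eta}$.

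**No common vertex.** In view of (b), it suffices to prove $\|S\|\le Cq^{3/2}\sqrt{\log q}$. Use a fixed, sufficiently fine smooth partition of unity. A piece $b(\theta c^2g,v)$ localized near a transversal point is $O(q)\|g\|\|v\|$, by (8) with $\mu=\theta c^2/\omega_y$.

Now let $\theta$ be supported near a vertex $x_0$ of $\mathcal K$ that lies inside an edge of $\mathcal K'$ with direction $e$. The opposite case is symmetric, using the other form of (2). No edge of $\mathcal K$ at $x_0$ is parallel to $e$.

Take a fixed small ball $B$ about $x_0$, with $\operatorname{supp}\theta\subset\frac12B$. On almost every chord of $B$ parallel to $e$, the function $v$ is a polynomial. By (5) and the one-dimensional inequality $\|f\|_\infty^2\le C\|f\|\|f\|_{H^1}$,

$$\sup_{\text{chord}\,\cap\frac12B}|v|^2\le Cq\int_{\text{chord}}|v|^2.$$

Integrating over the chords gives

$$\int_{l\cap\frac12B}|v|^2\le Cq\|v\|^2\tag{13}$$

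for every line $l$ parallel to an edge of $\mathcal K$ at $x_0$.

Use the second form of (2). By (13) and the trace inequality for $g$, the boundary terms are $O(q^{3/2})\|g\|\|v\|$.

For the volume term on a cell $K\ni x_0$, use its edge coordinates $\ell_1,\ell_2$. We may assume that $[0,2\delta]^2\subset K\cap\frac12B$ and $K\cap\operatorname{supp}\theta\subset[0,\delta]^2$ for some $\delta>0$. Inequality (5) and Markov's inequality give the first bound below, and (13) gives the second:

$$\int_{[0,\delta]^2}(\ell_j+q^{-2})\,|\partial_{\ell_j}g|^2\le Cq^2\|g\|^2,\qquad\int_{[0,\delta]^2}\frac{|v|^2}{\ell_j+q^{-2}}\le Cq\log q\,\|v\|^2.$$

By Cauchy–Schwarz, the terms containing derivatives of $g$ are at most $Cq^{3/2}\sqrt{\log q}\,\|g\|\|v\|$. The term containing $\nabla(\theta c^2)$ is $O(1)\|g\|\|v\|$. ∎

## 7. Proof of Theorem 3

**One dimension.** Let $h=2$, with the nodes of $\mathcal K$ at the even integers. Let $a$ and $\tilde a$ be the weights $1-s^2$ in the centred cell coordinates of $\mathcal K$ and $\mathcal K'$. Both are even and $2$-periodic, and on $[0,1]$,

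$$a=x(2-x),\qquad\tilde a=1-x^2.$$

Put $G=a^{5/2}+\tilde a^{5/2}$ and $\chi=\tilde a^{5/2}/G$. The function $\chi$ vanishes at the nodes of $\mathcal K'$, and $1-\chi$ vanishes at those of $\mathcal K$. By (2),

$$b(w,v)=\int\chi wv'-\int(1-\chi)w'v+\int\chi'wv.\tag{14}$$

For $x\in[0,1]$ put $y=x(1-x)\in[0,\frac14]$. We need three facts.

1. We have $a^2+\tilde a^2=1+2y^2\le\frac98$.
2. The derivative $G'$ has the sign of $a^3(1-x)^2-\tilde a^3x^2=y^2(2x-1)^3$. Hence $G\ge G(\frac12)=9\sqrt3/16$.
3. We have $|\chi'|=5\,(y(2+y))^{3/2}(1-y)/G^2$. The numerator increases with $y$ on $[0,\frac14]$, so $|\chi'|\le|\chi'(\frac12)|=\frac53$.

Let $w,v$ have degree at most $n$, and put $N=\sqrt{n(n+5)}$. By (5) with $\alpha=2$,

$$\|a^{3/2}w'\|\le N\|aw\|,\qquad\|\tilde a^{3/2}v'\|\le N\|\tilde av\|.$$

The first two terms of (14) are therefore together bounded by

$$\frac{16N}{9\sqrt3}\big(\|\tilde aw\|\|\tilde av\|+\|aw\|\|av\|\big)\le\frac{16N}{9\sqrt3}\cdot\frac98\,\|w\|\|v\|=\frac{2N}{\sqrt3}\|w\|\|v\|.$$

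Adding the third term and rescaling to width $h$ gives

$$|b(w,v)|\le\frac1h\Big(\frac{4N}{\sqrt3}+\frac{10}3\Big)\|w\|\,\|v\|.\tag{15}$$

**Higher dimensions.** Apply (15) to $w=\partial_iu$ on each line parallel to the $i$-th axis, and integrate over these lines. Since $\sum_i\|\partial_iu\|\le\sqrt d\,\|\nabla u\|$, the first term in the theorem bounds $\|S\|$.

**Upwinding terms.** Split a polynomial $p$ of degree $k$ into its even and odd Legendre parts. Cauchy–Schwarz gives

$$|p(1)|^2+|p(-1)|^2\le\tfrac12(k+1)(k+2)\,\|p\|^2_{L^2(-1,1)}.$$

Along a coordinate line, the sum of the squared jumps of a cellwise polynomial of degree $k$ is thus at most $2(k+1)(k+2)/h$ times its squared norm. Apply this to $\partial_iu$ with $k=q_u-1$ and to $v$ with $k=q_v$, and sum over $i$. The second term in the theorem then bounds $\|D\|$.

**Optimality.** With $h=2$, the constraints in (4) are

$$\xi_i^2\max\{a(x_i),\tilde a(x_i)\}\le1\qquad(1\le i\le d).$$

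The minimum of $\max(a,\tilde a)$ is $3/4$. Hence $\Lambda=2c\sqrt{d/3}$, which rescales to $4\sqrt{d/3}\,c/h$. ∎

## 8. Proof of Theorem 4

The degree is clear, and $R_m(z)=\mathrm e^z+O(z^m)$.

By conjugation symmetry, it suffices to consider $z=ir\mathrm e^{i\varphi}$ with $0\le\varphi\le\pi/2$ and $0\le r\le m/3$. Put

$$x=-\operatorname{Re}z=r\sin\varphi,\qquad\eta=\tfrac16(3r/m)^m\le\frac r{2m}\le\frac16.$$

Since $4\mid m$, the first factor of $R_m$ is $F=1-\eta\mathrm e^{im\varphi}$. It satisfies $|F|\le\frac76$. Using $\varphi\le\frac\pi2\sin\varphi$ and $\frac\pi4<\frac56$, we also have

$$|F|\le1-\eta+\eta m\varphi\le1-\eta+\tfrac\pi4x\le(1-\eta)\,\mathrm e^x.$$

The sequence $(m/3)^m/m!$ is decreasing, since consecutive terms have ratio $(1+1/m)^m/3<1$. Its value at $m=4$ is $32/243<1/7$. For $\operatorname{Re}z\le0$, the integral form of Taylor's remainder therefore gives

$$\Big|\mathrm e^z-\sum_{k<m}\frac{z^k}{k!}\Big|\le\frac{r^m}{m!}\le\frac67\eta.$$

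Consequently

$$|R_m(z)|\le|F|\,\mathrm e^{-x}+|F|\cdot\tfrac67\eta\le(1-\eta)+\eta=1.$$

If $\Delta t\|L\|\le m/3$, the numerical range of $\Delta tL$ lies in this half-disc, because $D\ge0$. The Crouzeix–Palencia theorem [12] states that $\|P(Z)\|\le(1+\sqrt2)\sup_{W(Z)}|P|$ for every polynomial $P$ and every matrix $Z$ with numerical range $W(Z)$. Apply it to $P=R_m^N$. When $D=0$, the operator $L$ is normal, and the spectral theorem gives the bound $1$. ∎

## References

1. D. Appelö, L. Zhang, T. Hagstrom, F. Li, *An energy-based discontinuous Galerkin method with tame CFL numbers for the wave equation*, arXiv:2110.07099.
2. T. Warburton, T. Hagstrom, *Taming the CFL number for discontinuous Galerkin methods on structured meshes*, SIAM J. Numer. Anal. 46 (2008), 3151–3180.
3. M. Reyna, F. Li, *Operator bounds and time step conditions for the DG and central DG methods*, J. Sci. Comput. 62 (2015), 532–554.
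4. M. Peng, K. Wu, *Hidden accuracy and superconvergence analysis of central discontinuous Galerkin methods on overlapping meshes*, arXiv:2606.31931.
5. Y. Sarantopoulos, *Bounds on the derivatives of polynomials on Banach spaces*, Math. Proc. Cambridge Philos. Soc. 110 (1991), 307–312.
6. D. Burns, N. Levenberg, S. Ma'u, Sz. Révész, *Monge–Ampère measures for convex bodies and Bernstein–Markov type inequalities*, arXiv:0705.1095.
7. S. Ma'u, *Extremal functions for real convex bodies: simplices, strips, and ellipses*, arXiv:1908.07118.
8. *Polynomial spaces are locally Paley–Wiener: spectral geometry and sampling redundancy*, arXiv:2611.25844.
9. Z. Sun, C.-W. Shu, *Enforcing strong stability of explicit Runge–Kutta methods with superviscosity*, arXiv:1912.11596.
10. E. Tadmor, *Runge–Kutta methods are stable*, arXiv:2312.15546.
11. T. Warburton, J. S. Hesthaven, *On the constants in hp-finite element trace inverse inequalities*, Comput. Methods Appl. Mech. Engrg. 192 (2003), 2765–2773.
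12. M. Crouzeix, C. Palencia, *The numerical range is a $(1+\sqrt2)$-spectral set*, SIAM J. Matrix Anal. Appl. 38 (2017), 649–655.
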